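# Gottlieb groups do not detect the splitting of an evaluation fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a connected finite CW complex and $\omega\colon \mathrm{aut}_1X\to X$ the evaluation map. We show that the Gottlieb groups of $X$ fail to control $\omega$ in both extreme cases. First, there is a closed $2$-connected manifold all of whose homotopy classes are Gottlieb elements but whose free loop fibration is nontrivial. This separates G-spaces from T-spaces among simply connected finite complexes. Second, there is a complex $(S^1\vee S^3)\cup e^4$ whose Gottlieb groups all vanish but whose evaluation map is essential. This answers a question of Félix and Lupton for finite complexes. The second example is not nilpotent. In the other direction, a simply connected finite complex which is rationally $3$-connected and not rationally contractible has $p$-torsion in infinitely many Gottlieb groups, for almost every prime $p$.

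## 1 Introduction

Let $X$ be a connected finite CW complex with base point, and let $\mathrm{aut}_1X$ be the component of the identity in the space of free self-maps of $X$. Evaluation at the base point is a fibration
$$\omega\colon \mathrm{aut}_1X\longrightarrow X,$$
and the image $G_n(X)$ of $\pi_n(\omega)$ is the $n$th *Gottlieb group* [12]. We study the two extreme cases $G_*(X)=\pi_*(X)$ and $G_*(X)=0$. In rational homotopy theory each of these conditions on groups forces a splitting of spaces. Our purpose is to show that neither does so integrally. The first case calls for the following terminology.

**Definition 1.1.** A space $X$ is a *G-space* if $G_n(X)=\pi_n(X)$ for all $n$. It is a *T-space* (Aguadé [2]) if the free loop fibration $\Omega X\to\Lambda X\to X$ is fibre homotopy trivial.

Every H-space is a T-space, and every T-space is a G-space. Haslam [16] proved that a simply connected finite G-space is rationally an H-space. Siegel [25] found a G-space, not simply connected, which is not an H-space. Lupton and Smith [21] point out that they know no example separating G-spaces from T-spaces. The usual test cases, studied in [2] and [18], are Postnikov systems and lens spaces, which are infinite dimensional or not simply connected. We separate the two notions with neither concession.

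**Theorem 1.2.** *There is a principal $\mathrm{Spin}(10)$-bundle over $Sp(2)^{63}$ whose total space is a G-space but not a T-space. The total space is a closed, $2$-connected, smooth manifold.*

We turn to the other extreme. Félix and Lupton [9, Corollary 1.4] proved that the evaluation map of a finite nilpotent complex is rationally null-homotopic if and only if the rational Gottlieb groups vanish. In [9, Problem 5.5] they ask for the integral counterpart: is $\omega$ null-homotopic for a space with trivial Gottlieb groups?

Finiteness matters here. If $X$ is the $2$-completion of $BS^3$, then [19] identifies $\omega$ with the essential map $B\mathbb Z/2\to X$, which is zero on homotopy groups. By Miller's theorem there is no such map to a finite complex. Nevertheless the answer is negative for finite complexes as well.

**Theorem 1.3.** *Let $X=(S^1\vee S^3)\cup e^4$ be obtained from $S^3$ by attaching the two ends of $S^3\times[0,1]$ along maps of degrees $5$ and $30$. Then $G_n(X)=0$ for every $n\geq1$, but $\omega$ is not null-homotopic.*

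**Corollary 1.4.** *For this complex $X$, every fibration over a sphere with fibre $X$ has a section, but some fibration over $S^3\cup_{25}e^4$ with fibre $X$ has none.*

The complex in Theorem 1.3 is not nilpotent, whereas the theorems of [9] concern finite nilpotent complexes. We do not settle the question for that whole class. We show that in a large part of it the hypothesis $G_*(X)=0$ is never satisfied.

**Theorem 1.5.** *Let $X$ be a simply connected finite complex with $H_2(X;\mathbb Q)=H_3(X;\mathbb Q)=0$ and $\widetilde H_*(X;\mathbb Q)\ne0$. For all but finitely many primes $p$, the group $G_m(X)$ contains an element of order $p$ for infinitely many $m$.*

By contrast, Félix and Halperin [8] showed that $G_m(X)\otimes\mathbb Q=0$ for almost all $m$. Torsion in Gottlieb groups has been studied for spheres by Golasiński and Mukai [10], and for wedges of suspensions by Arkowitz and Maruyama [3].

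Both counterexamples come from exponent theorems. The $p$-torsion in the homotopy groups of an odd sphere has bounded order, but there is no such bound for maps from other complexes into that sphere. This lets us control all Gottlieb groups at once without computing the homotopy groups.

Section 2 recalls the exponent theorems and applies them to the action of $Sp(2)$ on $S^7$. Sections 3, 4 and 5 prove Theorems 1.2, 1.3 and 1.5. The appendix (Section 6) constructs the elements of homotopy groups of spheres needed in Section 5.

A few conventions are used throughout. A subscript $(p)$ means localization at $p$. We write $E$ for the suspension homomorphism and $e_d$ for a based self-map of degree $d$ of a sphere. The *pinch map* of a complex with a single top cell collapses all the other cells.

## 2 Cyclic maps and an orbit map of $Sp(2)$

A based map $f\colon A\to X$ is *cyclic* if $(f,1)\colon A\vee X\to X$ extends over $A\times X$. Thus $G_n(X)$ consists of the cyclic maps from $S^n$. Gottlieb elements have trivial Whitehead products with all homotopy classes [12]. In particular, $G_1(X)$ acts trivially on $\pi_*(X)$, and $\pi_1(X)$ acts trivially on $G_*(X)$.

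**Lemma 2.1.** *Let $X$ be a T-space and $C$ a finite co-H-complex. Every based map $C\vee\dots\vee C\to X$ extends over $C\times\dots\times C$.*

*Proof.* Every map from a suspension to a T-space is cyclic [2, 27]. Since $C$ is a homotopy retract of $\Sigma\Omega C$, every map from $C$ is cyclic too. Choose corresponding extensions $a_i\colon C\times X\to X$ for the wedge summands. The required map is
$$(c_1,\dots,c_k)\mapsto a_1(c_1,a_2(c_2,\dots,a_k(c_k,*)\dots)).\qquad\square$$

**Theorem 2.2.** *Let $p$ be an odd prime.*

1. (Selick [24], Cohen–Moore–Neisendorfer [6], Neisendorfer [23]) *The $p$-primary torsion of $\pi_*(S^{2n+1})$ is annihilated by $p^n$.*
2. (Adams [1], Gray [13]) *Let $p^{n-1}$ be the exact power of $p$ dividing $j$. The $p$-component of the image of $J$ in the stem $2j(p-1)-1$ is cyclic of order $p^n$ and is detected by the complex $e$-invariant. A generator desuspends to $S^{2n+1}$.*

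Put $Y=Sp(2)$. This group acts on $S^7\subset\mathbb H^2$, and the orbit map $q\colon Y\to S^7$ of the base point is a bundle with fibre $S^3$. We have $q(zy)=z\cdot q(y)$. Since $\pi_6(Y)=0$, the boundary map $\pi_7(S^7)\to\pi_6(S^3)=\mathbb Z/12$ is onto. Hence
$$q_*\pi_7(Y)=12\,\pi_7(S^7).\tag{2.1}$$

**Proposition 2.3.** *Let $T$ be a double loop space, and let $\beta\in\pi_7(T)$ be divisible by $27$ and satisfy $3\beta=0$. For every $m\ge1$ and every based map $y\colon S^m\to Y$, the two maps $S^m\times Y\to T$ given by*
$$(s,z)\mapsto\beta(q(z\,y(s)))\qquad\text{and}\qquad(s,z)\mapsto\beta(q(z))$$
*are homotopic.*

*Proof.* The space $N$ of free maps $Y\to T$ is a double loop space. For $j\ge1$, the free homotopy classes $S^j\to N$ form the abelian group $\pi_0(N)\oplus\pi_j(N)$.

Given $\xi\in\pi_7(T)$, consider the map $S^7\to N$ sending $v$ to $(z\mapsto\xi(z\cdot v))$. Let $o(\xi)$ be its component in $\pi_7(N)$. Then $o$ is a homomorphism. The assertion is equivalent to $o(\beta)\circ\gamma=0$, where $\gamma=q_*y\in\pi_m(S^7)$.

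Because $N$ is an H-space, this composition is additive in both variables. In particular, $3(o(\beta)\circ\gamma)=0$. If $m=7$, the assertion follows from (2.1).

If $m\neq7$, then $\gamma$ has finite order, and $27\gamma$ has order prime to $3$ by Theorem 2.2(1). Write $\beta=27\beta'$. Then
$$o(\beta)\circ\gamma=o(\beta')\circ(27\gamma)$$
has order prime to $3$, and so it is zero. $\square$

## 3 A principal bundle and Proof of Theorem 1.2

Apply Theorem 2.2 with $p=3$, $n=4$ and $j=108$. We obtain an element $\alpha'\in\pi_{440}(S^9)$ of order $81$ whose stable class has $e$-invariant of order $81$. Then $\alpha=27\alpha'$ has order $3$ and nonzero $e$-invariant.

Put $G=\mathrm{Spin}(10)$, and let $\rho\colon G\to S^9$ be the usual projection. The tangent bundle of $S^{10}$ has a clutching map $\tau\colon S^9\to G$, and $\rho\tau$ has degree $\pm2$. Let $\beta\in\pi_{441}(BG)$ be the adjoint of $\tau\circ\alpha$. It is divisible by $27$, and $3\beta=0$.

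Set $k=63$, so that $7k=441$. Let $\pi\colon X\to Y^k$ be the principal $G$-bundle classified by
$$f\colon Y^k\xrightarrow{\ Q\ }S^{441}\xrightarrow{\ \beta\ }BG,\qquad Q(z_1,\dots,z_k)=q(z_1)\wedge\dots\wedge q(z_k).$$
The base and fibre are $2$-connected, so $X$ is a closed $2$-connected manifold.

We shall test $X$ against $C=S^3\cup_{\alpha_1}e^7$, where $\alpha_1\in\pi_6(S^3)$ has order $3$. By Berstein and Hilton [5], $C$ is a co-H-space. Since $\pi_6(Y)=0$, the fibre inclusion $S^3\to Y$ extends to a map $j\colon C\to Y$. Let $\mu$ be the degree of $qj$ on the top cell. The boundary map $\pi_7(S^7)\to\mathbb Z/12$ takes $\mu$ to $\alpha_1$, so $\mu$ is prime to $3$.

**Lemma 3.1.** *Let $c\colon C^k\to S^{441}$ be the pinch map. If $\lambda$ is prime to $3$, then $(\lambda\beta)\circ c$ is essential.*

*Proof.* Write $C^k=D\cup_\theta e^{441}$. Suppose that the composite is null-homotopic. The cofibre sequence shows that $\lambda\beta$ factors through $\Sigma\theta$. Taking adjoints and composing with $\rho$, we obtain a map $h\colon D\to S^9$ such that, stably,
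$$h\circ\theta=\pm2\lambda\alpha.$$

Write the smash power as $C^{\wedge k}=D'\cup_{\theta'}e^{441}$. The quotient map $C^k\to C^{\wedge k}$ has a stable section, which we take to be cellular. It has degree one on the top cell. It therefore restricts to a stable map $\sigma\colon D'\to D$ with $\sigma\theta'=\theta$.

Apart from the base point, the cells of $D'$ have odd dimensions, all at least $3k=189$. Thus the reduced complex $K$-theory of $D'$ is torsion free and concentrated in odd degree. The map $\theta'\colon S^{440}\to D'$ is zero in $K$-theory by parity. The map $h\sigma\colon D'\to S^9$ is zero in rational cohomology, and hence in $K$-theory.

A composite of two maps which are zero in $K$-theory has zero $e$-invariant [1, Section 3]. Indeed, the extension defining $e(h\sigma\theta')$ is obtained from that defining $e(h\sigma)$ by pushing out along $\theta'^*=0$. This contradicts $e(2\lambda\alpha)\ne0$. $\square$

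*Proof of Theorem 1.2.* We first show that $X$ is a G-space. The principal action shows that the image of $\pi_m(G)$ lies in $G_m(X)$. This image is the kernel of $\pi_*\colon\pi_m(X)\to\pi_m(Y^k)$. It is therefore enough to prove that $G_m(X)$ maps onto $\pi_m(Y^k)$.

Fix a coordinate $i$ and a based map $y\colon S^m\to Y$. Define $a\colon S^m\times Y^k\to Y^k$ by multiplying the $i$th coordinate on the right by $y(s)$. By taking the adjoint in the other $k-1$ variables, regard $\beta$ as an element of $\pi_7(T)$, where $T=\Omega^{7(k-1)}BG$. Proposition 2.3 then gives
$$f\circ a\simeq f\circ\mathrm{pr}_2.$$

Consequently $a$ is covered by a bundle map $\widetilde a\colon S^m\times X\to X$. Its restriction to $*\times X$ is a bundle automorphism. After precomposing with the inverse of that automorphism, we may assume that the restriction is the identity. Then $\widetilde a|_{S^m\times *}$ is a Gottlieb element projecting to $y$ in the $i$th coordinate. Such classes generate $\pi_m(Y^k)$, so $X$ is a G-space.

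Suppose now that $X$ is a T-space. The map $f$ is constant on the wedge $\bigvee Y$, so $\bigvee j\colon\bigvee C\to Y^k$ lifts to $X$. By Lemma 2.1, the lift extends to a map $g\colon C^k\to X$.

The fundamental class of $S^{441}$ pulls back under $Q$ to the product of the $k$ classes of degree $7$ induced by $q$. Restriction $H^7(C^k)\to H^7(\bigvee C)$ is an isomorphism. It follows that $Q\pi g$ has degree $\mu^k$ on the top cell. Since $\dim C^k=441$, Hopf's classification theorem gives
$$f\pi g\simeq(\mu^k\beta)\circ c.$$
The left side is null-homotopic because $f\pi$ is. The right side is essential by Lemma 3.1. This contradiction shows that $X$ is not a T-space. $\square$

**Remark 3.2.** The divisibility required in Proposition 2.3 depends only on $S^7$, and not on $k$. We take many factors in order to reach a stem in which the image of $J$ has an element of order $3$ divisible by $27$.

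## 4 A three-cell complex and Proof of Theorem 1.3

We begin with a consequence of Selick's theorem, which is the case $n=1$ of Theorem 2.2(1).

**Lemma 4.1.** *For $p$ odd and $n>3$, the inclusion $S^3\to S^3\cup_pe^4$ is injective on $\pi_n(S^3)_{(p)}$.*

*Proof.* Localize at $p$. Let $U$ be the homotopy fibre of $e_p\colon S^4\to S^4$. The composite $S^3\to\Omega S^4\to U$ is annihilated by $p$, so it extends over $S^3\cup_pe^4$. Hence, if $\gamma\in\pi_n(S^3)$ dies in $S^3\cup_pe^4$, then $E\gamma$ lies in the image of $(e_p)_*$.

In Serre's decomposition
$$\pi_{n+1}(S^4)=E\pi_n(S^3)\oplus[\iota,\iota]\circ\pi_{n+1}(S^7),$$
the homomorphism $E$ is injective. The map $(e_p)_*$ preserves both summands and is multiplication by $p$ on the first. Therefore $\gamma\in p\,\pi_n(S^3)=0$. $\square$

Let $X$ be the complex of Theorem 1.3. Its fundamental group is infinite cyclic, with generator $t$. The universal cover $\widetilde X$ consists of $3$-spheres $M_j$, for $j\in\mathbb Z$, joined by cylinders. The $j$th cylinder is attached to $M_j$ by $e_5$ and to $M_{j+1}=tM_j$ by $e_{30}$. Thus $\widetilde X$ is a simply connected Moore space with
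$$\pi_3(\widetilde X)=H_3(\widetilde X)=R:=\mathbb Z[t,t^{-1}]/(30t-5).$$
For an interval $I\subset\mathbb Z$, let $X_I$ be the union of the spheres $M_j$ with $j\in I$ and the cylinders between them.

**Lemma 4.2.** *For $n\geq2$, no nonzero element of $\pi_n(\widetilde X)$ is fixed by $t$.*

*Proof.* We have $\pi_2(\widetilde X)=0$. The case $n=3$ holds because $t-1$ and $5(6t-1)$ have no common factor in the unique factorization domain $\mathbb Z[t,t^{-1}]$.

Let $n>3$. Since $\widetilde X$ is rationally a $3$-sphere, $\pi_n(\widetilde X)$ is a torsion group. We may therefore work at one prime $\ell$ at a time.

For $\ell=2,3$ we have $R_{(\ell)}=\mathbb Q$, and so $\pi_n(\widetilde X)_{(\ell)}=0$. For $\ell>5$ we have $\widetilde X_{(\ell)}\simeq S^3_{(\ell)}$, and $t$ acts on the homotopy groups by multiplication by $1/6$. There are no nonzero fixed elements, because $5/6$ is a unit.

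It remains to treat a fixed element $\xi\in\pi_n(\widetilde X)_{(5)}$. By compactness, $\xi$ is the image of some $\xi_I\in\pi_n(X_I)_{(5)}$, where $I=[a,b]$ is finite. Extend the localization map of $X_I$ to a map
$$r\colon\widetilde X\to(X_I)_{(5)}$$
as follows. Send $X_{[b,\infty)}$ to $(M_b)_{(5)}$ with degree $6^{b-j}$ on $M_j$. Send $X_{(-\infty,a]}$ to $(M_a)_{(5)}$ with degree $6^{a-j}$ on $M_j$. These maps extend over the cylinders because the degrees at the two ends agree.

For large $N$, the element $t^N\xi$ comes from $X_{[b,\infty)}$. Hence
$$\xi_I=r_*\xi=r_*t^N\xi$$
comes from $M_b$. It follows that $\xi$ is the image of an element $\xi_0\in\pi_n(M_b)_{(5)}$.

There is a map $r'\colon\widetilde X\to S^3\cup_5e^4$ which is the inclusion on $M_b$ and is constant on every other $M_j$. It extends over the cylinders because $5$ divides both attaching degrees. Since $t\xi$ comes from $M_{b+1}$, we have $r'_*\xi=r'_*t\xi=0$. Lemma 4.1 now gives $\xi_0=0$. $\square$

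*Proof of Theorem 1.3.* Lemma 4.2 gives $G_n(X)=0$ for $n\ge2$. The generator $t$ acts on $\pi_3(X)\otimes\mathbb Q=\mathbb Q$ by $1/6$. No nonzero power of $t$ acts trivially, so $G_1(X)=0$ as well.

Put $F=S^2\cup_{25}e^3$, and let $\varphi\colon F\to S^3$ be the pinch map. It generates $[F,S^3]=H^3(F)=\mathbb Z/25$. Hence $\psi=e_5\varphi$ is homotopic to $e_{30}\varphi$.

For $d=5,30$, use quaternion multiplication to define two maps $F\times S^3\to S^3$ by
$$(x,v)\mapsto e_d(\varphi(x)v)\qquad\text{and}\qquad(x,v)\mapsto\psi(x)e_d(v).\tag{4.1}$$
They agree on $*\times S^3$ and are based homotopic on $F\times*$. The obstructions to extending this homotopy lie in $H^i(F\wedge S^3;\pi_i(S^3))$ for $i=5,6$. These groups vanish, since the coefficients have orders $2$ and $12$. Thus the maps (4.1) are homotopic relative to $*\times S^3$.

Define $a\colon F\times X\to X$ in three parts. On the sphere, put $a(x,v)=\psi(x)v$. On the middle third of the cylinder, put
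$$a(x,v,s)=(\varphi(x)v,\,3s-1).$$
On the two outer thirds, use the homotopies just constructed. The restriction of $a$ to $*\times X$ is homotopic to the identity. Its adjoint is therefore a map $\widehat a\colon F\to\mathrm{aut}_1X$, and $\omega\widehat a$ is the composite of $\psi$ with $S^3\subset X$.

A lift of this composite to $\widetilde X$ is classified by $5\in H^3(F;R)=R/25R$. This class is nonzero, as the homomorphism $R\to\mathbb Z/25$ with $t\mapsto1$ shows. Hence $\omega\widehat a$ is essential, and so is $\omega$. $\square$

*Proof of Corollary 1.4.* Let $A$ be connected. A fibration over $\Sigma A$ with clutching map $u\colon A\to\mathrm{aut}_1X$ has a section if and only if $\omega u$ is null-homotopic. This always holds when $A$ is a sphere, and it fails for $u=\widehat a$. A fibration over $S^1$ has a section because $X$ is connected. $\square$

## 5 Stably trivial maps and Proof of Theorem 1.5

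We need the following statement about $p$-local spheres. Its proof is deferred to the appendix.

**Proposition 5.1.** *Let $p\ge5$, $n\geq2$ and $r\in\{1,2\}$. There are a connected finite complex $K$ of dimension $2(n+r-1)p-2r$ and a stably null-homotopic map $\delta\colon K\to S^{2n-1}_{(p)}$ with the following property. For infinitely many $m$, there is $\psi\in\pi_m(K)$ such that $E^{2r-2}(\delta\psi)$ has order $p$.*

Let $X$ be as in Theorem 1.5, and put $d=\dim X$. Let $b\ge4$ be the least integer with $\pi_b(X)\otimes\mathbb Q\ne0$, and choose $x\in\pi_b(X)$ of infinite order. Write
$$b=2n+r-1,\qquad n\geq2,\quad r\in\{1,2\}.$$
Take $p\geq\max\{5,d\}$ so large that $X_{(p)}$ is $(b-1)$-connected. Let $\delta$ be as in Proposition 5.1.

**Lemma 5.2.** *The map $x\circ\Sigma^r\delta\colon\Sigma^rK\to X_{(p)}$ lifts through the evaluation map $\mathrm{Map}(X,X_{(p)})\to X_{(p)}$, where the mapping space is based at the localization map.*

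*Proof.* We use local systems of pointed spaces over $X$, that is, fibrations with a section. All constructions are fibrewise and homotopy invariant. For a pair $(B,Z)$, write $\Gamma(B,Z;-)$ for the space of sections over $B$ equipped with a null-homotopy over $Z$.

Let $\mathcal T$ have fibre $(X_{(p)},y)$ at $y\in X$. Its space of sections is $\mathrm{Map}(X,X_{(p)})$. Let $\mathcal P_y$ be the space of paths in $X$ from $*$ to $y$, and form the cofibre sequence
$$\mathcal P_+\to S^0\to\mathcal S\to\Sigma\mathcal P_+.$$
The fibres of $\mathcal S$ are equivalent to $\Sigma\Omega X$. Over the base point, the constant path gives a null-homotopy of $S^0\to\mathcal S$.

Put $W=S^{2n-1}_{(p)}$ and $V=\Sigma^{r-1}W$. Transport of $x\colon\Sigma V\to X_{(p)}$ along paths defines a map $V\wedge\Sigma\mathcal P_+\to\mathcal T$. Let $\Phi$ be the homotopy fibre of $V\to V\wedge\mathcal S$. The canonical null-homotopy of $S^0\to\Sigma\mathcal P_+$ gives maps
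$$\Phi\to\Omega(V\wedge\Sigma\mathcal P_+)\to\Omega\mathcal T.$$
Over the base point, the constant path gives a map $V\to\Phi$ whose composite to $\Omega X_{(p)}$ is the adjoint of $\pm x$.

It therefore suffices to find a fibrewise null-homotopy of $\Sigma^{r-1}K\to V\to V\wedge\mathcal S$ extending the given one over the base point. Put
$$(B,Z)=(X,*)\times(I^{r-1},\partial I^{r-1}),\qquad\mathcal E=W\wedge\Sigma^{r-1}\mathcal S,$$
where $I=[0,1]$. Taking adjoints, we must show that
$$K\xrightarrow{\ \delta\ }W\xrightarrow{\ \eta\ }\Gamma(B,Z;\mathcal E)\tag{5.1}$$
is null-homotopic. Here $\eta$ comes from a map of local systems $W\to\mathcal E$ over $B$, with a null-homotopy over $Z$.

Let $P_{p-1}$ be the $(p-1)$st Goodwillie approximation to the identity functor, and let $\mathcal R(U)$ be the fibre of $U\to P_{p-1}(U)$. We use two facts.

- If $U$ is $c$-connected with $c\geq1$, then $\mathcal R(U)$ is $pc$-connected [11].
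- For a $p$-local odd sphere $W$, the map $P_{p-1}(W)\to\Omega^\infty\Sigma^\infty W$ is an equivalence [4].

Since $\delta$ is stably trivial, it lifts to $\mathcal R(W)$. Applying $\mathcal R$ fibrewise to $W\to\mathcal E$, we see that (5.1) factors through $\Gamma(B,Z;\mathcal R(\mathcal E))$.

The fibres of $\mathcal E$ are $(2b-2)$-connected, and $\dim B\le d+1$. So this section space is $(p(2b-2)-d-1)$-connected. As $b\ge4$ and $p\ge d$, we have
$$\dim K\le(b+1)p-4\le p(2b-2)-d-1.$$
Hence (5.1) is null-homotopic. $\square$

*Proof of Theorem 1.5.* Since $X$ is finite, the component of $\mathrm{Map}(X,X_{(p)})$ in Lemma 5.2 is the localization of $\mathrm{aut}_1X$ [17, Theorem II.3.11]. Thus
$$x\circ E^r(\delta\psi)\in G_*(X)_{(p)}\qquad\text{for every }\psi\in\pi_*(K).\tag{5.2}$$
It remains to show that, for large $p$, the classes $\psi$ of Proposition 5.1 give elements of order $p$. By the rational Hurewicz theorem, there is $u\in H^b(X;\mathbb Q)$ with $x^*u\neq0$.

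Suppose that $r=2$, so that $b=2n+1$. The class $u$ is a map $X\to S^b_{\mathbb Q}$. As $X$ is finite, this map is defined after inverting finitely many primes. So $x$ has a $p$-local left homotopy inverse for almost all $p$. The element (5.2) then has the same order as $E^2(\delta\psi)$.

Suppose that $r=1$, so that $b=2n$. For $N$ large, $u$ is induced by a rational map from $X$ to the James stage $J_N(S^{2n})$. Again, this map is defined after inverting finitely many primes. For almost all $p$ there is a $p$-local equivalence
$$\Omega J_N(S^{2n})\simeq S^{2n-1}\times\Omega S^{2n(N+1)-1};$$
see McGibbon and Wilkerson [22]. Hence the adjoint $S^{2n-1}\to\Omega X$ of $x$ has a $p$-local left homotopy inverse for almost all $p$. The element (5.2) then has the same order as $\delta\psi$. $\square$

## 6 Appendix

Here we prove Proposition 5.1. The elements involved belong to the unstable families of Gray [14]. What we need in addition is that they factor through a fixed complex of low dimension.

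Localize at $p\geq5$. In this section $q=2p-2$, and $\nu$ is the $p$-adic valuation. Put $P^m=S^{m-1}\cup_pe^m$. Let $M=S^0\cup_pe^1$ be the Moore spectrum, with bottom cell $i$, Adams map $A$ of degree $q$, and Bockstein $\kappa$ of degree $-1$. We use the same letters for desuspensions to Moore spaces.

Let $W_n$ be the fibre of $S^{2n-1}\to\Omega^2S^{2n+1}$. Let $B_n$ be the suspension spectrum of the $qn$-skeleton of the $p$-local $B\Sigma_p$, and let $L$ denote $K(1)$-localization. The following facts are known.

**(a)** There is a $(4np-7)$-connected map $\iota_n\colon P^{2np-2}\to W_n$. This follows from the homology of the classifying space of $W_n$ constructed in [15].

**(b)** The James–Hopf maps give a map from the fibre sequence of base point components
$$\Omega^{2n-1}W_n\to\Omega_0^{2n-1}S^{2n-1}\to\Omega_0^{2n+1}S^{2n+1}$$
to $\Omega^\infty$ of the cofibre sequence $\Sigma^{qn-2}M\to B_{n-1}\to B_n$. The map of fibres has degree prime to $p$ on the bottom cell [20, 26].

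**(c)** For $a>0$, both $\pi_{qa-1}(LB_n)$ and $\pi_{qa-2}(LB_n)$ are cyclic of order $p^{\min\{n,\,1+\nu(a)\}}$. The graded group $\pi_*(LM)$ has $\mathbb F_p$-basis $A^ki$, $A^k\kappa Ai$, where $k\in\mathbb Z$. See [7, 26].

**(d)** The self-maps of $M$ of degree $q-1$ have basis $u=A\kappa$ and $\varepsilon=\kappa A-A\kappa$. They satisfy $\varepsilon A=A\varepsilon$ and $uA=A(u+\varepsilon)$; see Yamamoto [28].

Let $w_n\colon P^{2np-2}\to S^{2n-1}$ be the composite of $\iota_n$ with $W_n\to S^{2n-1}$. Its double suspension is null-homotopic. For $a\geq n\geq 2$, put
$$\gamma_{n,a}=w_nA^{a-n}i\in\pi_{2n-3+qa}(S^{2n-1}).$$

By the Freudenthal theorem, $A$ and $\varepsilon$ desuspend to $P^{qn-1}$. Hence the map of fibres in (b) takes $\iota_nA^ki$ and $\iota_nA^k\varepsilon i$ to unit multiples of the stable classes $A^ki$ and $A^k\varepsilon i$.

**Lemma 6.1.** *If $\nu(a)\le n-2$, then $\gamma_{n,a}$ has order $p$.*

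*Proof.* Since $pi=0$, we have $p\gamma_{n,a}=0$. By (c) there is an exact sequence
$$0\to\pi_{qa-1}(LB_{n-1})\to\pi_{qa-1}(LB_n)\to\mathbb F_p\{A^{a-n}i\}\to\pi_{qa-2}(LB_{n-1}).$$
The first two groups have the same order, so the last map is injective. By (b), the image of $\gamma_{n,a}$ in the last group is nonzero. $\square$

*Proof of Proposition 5.1.* For $r=1$, take $K=P^{2np-2}$ and $\delta=w_n$, and apply Lemma 6.1 with $a$ prime to $p$.

Let $r=2$, and put $P=P^{2np-2}$. Consider the triple adjoint of $w_{n+1}$ followed by the connecting map:
$$\Sigma^{q-1}P\to\Omega^3S^{2n+1}\xrightarrow{\ \partial\ }W_n.$$
By (a), this composite is $\iota_ng$ for some $g\colon\Sigma^{q-1}P\to P$. Let $K$ be the mapping cone of $g$. It has dimension $2(n+1)p-4$.

Comparing the cofibre sequence of $g$ with the fibre sequence defining $W_n$ gives a map $\delta\colon K\to S^{2n-1}$ such that
$$\Sigma^2\delta\simeq\pm\,w_{n+1}\circ\Sigma^2c,\tag{6.1}$$
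where $c\colon K\to\Sigma^qP$ collapses $P$. In particular, $\delta$ is stably trivial.

The bottom cell of $P$ has odd dimension $2np-3$, so $P\to\Omega^\infty\Sigma^\infty P$ is $(4np-6)$-connected. Since $n\geq2$, the groups $[\Sigma^jP,P]$ are stable for $j\le2q-1$. Thus $g=su+t\varepsilon$ for some $s,t\in\mathbb F_p$, and the relations in (d) hold on $P$. As $ui=0$, they give
$$gA^ki=(sk+t)A^k\varepsilon i\quad\text{in }\pi_*(P).\tag{6.2}$$

Take $a>n$ with $\nu(a)=1$, and put $k=a-n-1$. The image of $\gamma_{n+1,a}$ in $\pi_{qa-2}(LB_n)=\mathbb Z/p^2$ is annihilated by $p$, so it is divisible by $p$. Its boundary in $\pi_*(LM)$ is therefore zero.

On the other hand, $\partial\gamma_{n+1,a}=\pm\iota_ngA^ki$. By (b) and (6.2), the same boundary is a unit multiple of $(sk+t)A^k\kappa Ai$. Hence $sk+t=0$ by (c), and (6.2) gives $gA^ki=0$.

Consequently there is $\psi\in\pi_*(K)$ with $c\psi=\pm A^ki$. By (6.1),
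$$E^2(\delta\psi)=\pm\gamma_{n+1,a}.$$
This element has order $p$ by Lemma 6.1, since $\nu(a)=1\le n-1$. There are infinitely many such $a$. $\square$
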